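# Exact limits on cloning states and unitaries from the no-signalling principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** An unknown state or gate cannot be copied perfectly. Here we replace the no-signalling bounds of Hu and Tomamichel [arXiv:2305.02002] by an equality that holds for every group orbit of pure states, and we evaluate it for unitaries. This gives the optimal fidelity of probabilistic $n$-to-$m$ cloning of $d$-dimensional unitaries for all $n$, $m$ and $d$, and that of deterministic $n$-to-$(n+1)$ cloning for all $n$ and $d$. As an application, we show that gaining $k$ extra uses of an unknown unitary takes $(1+o(1))(d^2+2d\sqrt k)$ queries when $d$ and $k$ are large, with or without postselection.

## I. Introduction

The no-cloning theorem [1] rules out perfect copies of an unknown state, and its quantitative versions say how good the copies can be. The optimal $n$-to-$m$ fidelity is known for general pure states [2], for generalized coherent states [3] and, for deterministic machines, for multi-phase states [4]. For machines that may fail, the optimal average fidelity is the largest eigenvalue of an operator on all $n+m$ systems [5]. Such machines can replicate some families at an almost quadratic rate [6].

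Following Gisin [7] and Sekatski et al. [8], Hu and Tomamichel [9] derived cloning bounds for group orbits from the no-signalling principle. Their bounds depend on the choice of a design inside the orbit and need not be tight. For Choi states of unitaries, they left the asymptotic behaviour open.

Cloning gates is less well understood than cloning states. Chiribella, D'Ariano and Perinotti [10] found the optimal deterministic $1$-to-$2$ cloner. Bisio et al. [11] reduced the general deterministic problem to an optimization over irreducible representations (irreps). Adhikari, Quintino and Studziński [12] recently solved the $1$-to-$3$ case in every dimension and the one-query case for qubits. At fixed dimension, gates can be replicated at an almost quadratic rate, and no faster than quadratically [13–15]. To our knowledge, neither the optimal fidelity for general $n$ and $d$ nor the dependence of the query cost on $d$ has been determined. Fanizza et al. [16] ask whether cloning a channel is as hard as learning it.

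In this paper, we give an exact, design-free form of the bound in [9] and solve the resulting optimization for the unitary group. Write $k=m-n$. We obtain the optimal probabilistic fidelity for all $n,m,d$ (Theorem 8). For $k\le d$ it is
$$
\mathbb E\binom{\min\{B,d\}}{k}\Big/\binom dk,\qquad B\sim\mathrm{Binomial}(m,1/d).
$$
We also obtain the optimal deterministic fidelity for $k=1$ and all $n,d$ (Theorem 9), which extends [10] from one query to any number. For large $d$ and $k$, both fidelities jump from $0$ to $1$ at $\sqrt m-\sqrt k=d$ (Theorem 10). Finally, we determine the query complexity in $d$, $k$ and the error simultaneously (Corollary 11).

Section II presents the general scheme, first for states and then for unitaries. Section III applies it to multi-phase states (III A), Choi states for general unitaries (III B), deterministic cloning of unitaries (III C) and query complexity (III D). Section IV discusses what remains open.

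## II. General scheme for states

Let $\pi$ be a unitary representation of a compact group $G$ on a finite-dimensional space $\mathcal H$. For a unit vector $\phi$, let $\mathcal S=\{\phi_g=\pi(g)\phi\}$. Integrals are over the Haar probability measure. Fix $m>n\ge1$ and $k=m-n$. As in [9], a cloning oracle acts on $\psi\in\mathcal S$ as
$$
\mathcal C(|\psi\rangle\langle\psi|^{\otimes n})=p_\psi\,\rho_\psi\otimes|0\rangle\langle0|+(1-p_\psi)\,\rho_\perp\otimes|1\rangle\langle1| ,
$$
where the flag $0$ signals success. We allow $p_\psi>0$ to depend on $\psi$.

We keep the assumptions of [9]: states live in a Hilbert space, measurements obey the Born rule, and signalling is impossible. We also keep the consequence drawn there from [17], that $\mathcal C$ is linear and completely positive. The optimal worst-case global fidelity is
$$
F_{\mathcal S}=\sup_{\mathcal C}\min_{\psi\in\mathcal S}\ \langle\psi|^{\otimes m}\rho_\psi|\psi\rangle^{\otimes m}.
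$$

Decompose $\mathcal H^{\otimes n}=\bigoplus_\nu V_\nu\otimes M_\nu$ into irreps and multiplicity spaces. Let $Q_\nu$ project onto the support of the reduced state on $V_\nu$ of the $\nu$-component of $\phi^{\otimes n}$, with $Q_\nu=0$ if there is no such component. On any representation $\bigoplus_\nu V_\nu\otimes M'_\nu$, define $Q=\bigoplus_\nu Q_\nu\otimes I$.

For gates, let $u$ be a unitary representation of $G$ on $\mathbb C^d$. Its Choi states are $J_g=(u(g)\otimes I)\Psi$, where $\Psi$ is maximally entangled. A *network* is a circuit on $m$ input qudits that queries $u(g)$ $n$ times, with arbitrary ancillas and adaptivity, and may declare failure. We apply it to half of $\Psi^{\otimes m}$, condition on success, take the fidelity with $J_g^{\otimes m}$, and minimize over $g$. Let $F_{\rm prob}$ be the optimum over all networks, and $F_{\rm det}$ the optimum over networks that never fail.

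Let $\Lambda$ be the set of irreps occurring in $u^{\otimes n}$. For a representation $\sigma$, let $h(\sigma)$ be the fraction of its dimension taken up by irreps in $\Lambda$. Let $P(\lambda)$ be the fraction of the dimension of $u^{\otimes m}$ taken up by the irrep $\lambda$. Our general theorems are:

**Theorem 1.** *The optimal fidelity is*
$$
F_{\mathcal S}=\max_{\mu,\eta}\ \|Q(\phi^{\otimes m}\otimes\eta)\|^2, \tag{1}
$$
*where $\mu$ ranges over the irreps of $G$ and $\eta$ over the unit vectors of $V_\mu$. It is attained by an oracle with constant success probability.*

**Theorem 2.** *The optimal fidelity for the Choi states $\{J_g\}$ equals $F_{\rm prob}$, and*
$$
F_{\rm prob}=\max_\mu h(u^{\otimes m}\otimes\mu)=\max_\mu\sum_\lambda P(\lambda)\,h(\lambda\otimes\mu). \tag{2}
$$
*Moreover,*
$$
\max_\mu\sum_\lambda P(\lambda)\sqrt{h(\lambda\otimes\mu)}\ \le\ \sqrt{F_{\rm det}}\ \le\ \sum_\lambda P(\lambda)\max_\mu\sqrt{h(\lambda\otimes\mu)} . \tag{3}
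$$
*In particular, $F_{\rm prob}^2\le F_{\rm det}\le F_{\rm prob}$.*

Because Eq. (1) is attained, it is at least as strong as Theorems 3 and 4 of [9] for every choice of design. It can be viewed as Fiurášek's eigenvalue formula [5] resolved by symmetry. Equation (3) is closely related to the optimization in [11], where the use of an auxiliary irrep already appears. The main new step is the maximization over $\mu$ in Section III.

The proofs have three steps:

1. We show that the output amplitudes of an oracle lie in a fixed space of functions on $G$, and we bound the fidelity of all such functions.
2. We construct an oracle that meets the bound.
3. We carry both arguments over to networks.

### A. No-signalling condition

Let $\mathcal A\subset L^2(G)$ consist of the functions $g\mapsto\langle v|\phi_g^{\otimes n}\rangle$, and let $\Pi$ be the orthogonal projector onto $\mathcal A$. The successful branch of an oracle has Kraus operators $K_e$, and every component of $K_e\phi_g^{\otimes n}$ lies in $\mathcal A$. This is the only property of oracles that the upper bound uses.

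Taking a Schmidt decomposition of each component of $\phi^{\otimes n}$ shows that $\mathcal A$ is spanned by the functions $\langle v|\nu(\cdot)|r\rangle$ with $v\in V_\nu$ and $r\in\operatorname{ran}Q_\nu$. Schur orthogonality then gives, for any representation $\tau$ and any vectors $c,\xi$,
$$
\Pi\,\langle c|\tau(\cdot)|\xi\rangle=\langle c|\tau(\cdot)\,Q|\xi\rangle. \tag{4}
$$

**Lemma 3.** *Let $\sigma$ be a representation on $W$, let $t\in W$ be a unit vector, and let $M=\sup_{\mu,\eta}\|Q(t\otimes\eta)\|^2$. The supremum is attained. If all components of $f:G\to W$ lie in $\mathcal A$, then*
$$
\int|\langle\sigma(g)t|f(g)\rangle|^2\,dg\le M\int\|f(g)\|^2\,dg .
$$

*Proof.* In an orthonormal basis of $W$, let $f_a(g)$ and $t_a(g)$ be the components of $f(g)$ and $\sigma(g)t$. Define an operator on $L^2(G)$ by $T\chi=\sum_a\overline{t_a}\,\Pi(t_a\chi)$. It is positive, has finite rank and has trace $\dim\mathcal A$.

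Put $o=\sum_a\overline{t_a}f_a$. For any unit vector $\chi\in L^2(G)$, Cauchy–Schwarz gives
$$
|\langle\chi,o\rangle|^2=\Big|\sum_a\langle\Pi(t_a\chi),f_a\rangle\Big|^2\le\langle\chi,T\chi\rangle\sum_a\|f_a\|^2 .
$$
Hence $\|o\|^2\le\|T\|\sum_a\|f_a\|^2$, and it remains to show that $\|T\|=M$.

Given $\mu$ and $\eta$, set $\chi_b(g)=\langle b|\mu(g)|\eta\rangle$ for an orthonormal basis $\{b\}$ of $V_\mu$. Then $\sum_b\|\chi_b\|^2=1$, and Eq. (4) with $\tau=\sigma\otimes\mu$ gives
$$
\sum_b\langle\chi_b,T\chi_b\rangle=\|Q(t\otimes\eta)\|^2 .
$$
Thus $M\le\|T\|$. Left translations preserve $\mathcal A$ and mix the $t_a$ unitarily, so they commute with $T$. The top eigenspace of $T$ therefore contains an irreducible left-invariant subspace. By the Peter–Weyl theorem, this subspace is $\operatorname{span}\{\chi_b\}$ for some $\mu$ and $\eta$. That pair attains $\|T\|$. ∎

### B. Optimal cloning oracle

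**Lemma 4.** *If $\xi=Q(\phi^{\otimes m}\otimes\eta)\ne0$ for a unit vector $\eta\in V_\mu$, then some oracle with constant success probability has fidelity at least $\|\xi\|^2$ on every input.*

*Proof.* By Eq. (4), every component of $(\pi^{\otimes m}\otimes\mu)(g)\xi$ lies in $\mathcal A$. Hence there is a linear map $L$ with
$$
L\phi_g^{\otimes n}=(\pi^{\otimes m}\otimes\mu)(g)\,\xi\qquad\text{for all }g .
$$
The oracle applies the Kraus operator $L/\|L\|$ on success and discards $V_\mu$. Its success probability is $\|\xi\|^2/\|L\|^2$. Before the discarding, its fidelity with $\phi_g^{\otimes m}\otimes\mu(g)\eta$ is $\|\xi\|^4/\|\xi\|^2$. A partial trace cannot lower the fidelity. ∎

### C. No-cloning theorem for states

*Proof of Theorem 1.* A minimum is at most a weighted average, so the worst-case fidelity of an oracle is at most
$$
\frac{\sum_e\int|\langle\phi_g^{\otimes m}|K_e|\phi_g^{\otimes n}\rangle|^2\,dg}{\sum_e\int\|K_e\phi_g^{\otimes n}\|^2\,dg}.
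$$
Lemma 3 with $t=\phi^{\otimes m}$ bounds this by the right-hand side of Eq. (1). Lemma 4 attains the bound. ∎

### D. No-cloning theorem for unitaries

*Proof of Theorem 2.* Take $\pi=u\otimes I$ and $\phi=\Psi$. Then $Q_\nu=I$ for $\nu\in\Lambda$ and $Q_\nu=0$ otherwise, so $Q$ commutes with the group action. Suppose $t$ is maximally entangled between a representation $\sigma$ and a reference system. Averaging $|\eta\rangle\langle\eta|$ over the group gives
$$
\|Q(t\otimes\eta)\|^2=\frac{\operatorname{Tr}[Q(I\otimes|\eta\rangle\langle\eta|)]}{\dim\sigma}=h(\sigma\otimes\mu). \tag{5}
$$
With Theorem 1, this proves Eq. (2) for Choi states.

The Kraus operators $K_e(g)$ of a network are linear in $u(g)^{\otimes n}$, so their entries lie in $\mathcal A$. The proof of Theorem 1 therefore bounds networks as well. Conversely, a network can prepare $J_g^{\otimes n}$, run the optimal oracle, and teleport its input through the result, accepting only the trivial Bell outcome. This network has the same fidelity as the oracle.

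*Upper bound in Eq. (3).* Split $(\mathbb C^d)^{\otimes m}$ into orthogonal irreducible subspaces, with embeddings $\iota_j$, types $\lambda_j$ and dimensions $d_j$. Put
$$
o_{e,j}(g)=d_j^{-1}\operatorname{Tr}\big[\lambda_j(g)^\dagger\,\iota_j^\dagger K_e(g)\iota_j\big].
$$
The fidelity of a deterministic network at $g$ is $\sum_e|\sum_jd_jd^{-m}o_{e,j}(g)|^2$. Apply Lemma 3 and Eq. (5) to the Choi vectors of $\iota_j^\dagger K_e(g)\iota_j$. Their squared norms sum over $e$ to at most one, so
$$
\sum_e\int|o_{e,j}|^2\,dg\le\max_\mu h(\lambda_j\otimes\mu).
$$
The triangle inequality in $L^2$, applied to the sum over $j$, gives the bound.

*Lower bound in Eq. (3).* Fix $\mu$ and write $h_\lambda=h(\lambda\otimes\mu)$. Let $P_\lambda$ be the isotypic projectors of $u^{\otimes m}$. Let $\Psi_\mu$ be maximally entangled between $V_\mu$ and a reference. Define
$$
E=\sum_{\lambda:\,h_\lambda>0}h_\lambda^{-1/2}\,Q\,(P_\lambda\otimes|\Psi_\mu\rangle).
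$$
By Schur's lemma, $\langle\Psi_\mu|Q|\Psi_\mu\rangle=\sum_\lambda h_\lambda P_\lambda$. Hence $E$ is an isometry on the sectors with $h_\lambda>0$.

The range of $Q$ contains only irreps in $\Lambda$. It therefore embeds isometrically and equivariantly into $u^{\otimes n}\otimes I$, for a large enough ancilla.

The network first tests whether its input lies in the sectors with $h_\lambda>0$, and outputs a fixed state if not. Otherwise it applies $E$, embeds, makes $n$ parallel queries and undoes the embedding. It then discards $V_\mu$ and its reference.

Evaluate this partial trace in a basis containing $(\mu(g)\otimes I)\Psi_\mu$. One of the resulting Kraus operators is $u(g)^{\otimes m}\sum_\lambda\sqrt{h_\lambda}P_\lambda$. It alone contributes $(\sum_\lambda P(\lambda)\sqrt{h_\lambda})^2$ to the fidelity.

The last claim of the theorem follows from $\sqrt{h_\lambda}\ge h_\lambda$. ∎

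## III. Example applications

From now on $d\ge2$ and $B\sim\mathrm{Binomial}(m,1/d)$.

### A. Multi-phase states

These states form the orbit of $d^{-1/2}\sum_i|i\rangle$ under diagonal unitaries. Let $\beta=(\beta_1,\dots,\beta_d)$ count the letters of a uniformly random word in $\{1,\dots,d\}^m$.

**Corollary 5.** *The optimal fidelity for multi-phase states is $\Pr[\beta_i\ge\kappa_i\text{ for all }i]$, where the integers $\kappa_i$ sum to $k$ and differ by at most one.*

*Proof.* The irreps are characters, labelled by integer vectors. Taking $\mu=-\kappa$ in Eq. (1) gives the maximum of $\Pr[\beta\ge\kappa]$ over integer vectors $\kappa$ with sum $k$.

Suppose $\kappa_a\ge\kappa_b+2$, and condition on all entries of $\beta$ except $\beta_a$ and $\beta_b$. Then $\beta_a\sim\mathrm{Binomial}(r,1/2)$ for some $r$, and it must lie in $[\kappa_a,r-\kappa_b]$. Move one unit from $\kappa_a$ to $\kappa_b$. If the interval is nonempty, it gains $\kappa_a-1$ and loses $r-\kappa_b$. The gained value is closer to $r/2$, so the probability does not decrease. ∎

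This replaces the upper bound in [9, Sec. III B] by an equality. Balanced shifts are also optimal for deterministic cloning of these states [4].

A CNOT gate turns multi-phase states into Choi states of diagonal unitaries. Since these are a subset of all Choi states and $\max_i\kappa_i=\lceil k/d\rceil$, the full unitary group satisfies
$$
F_{\rm prob}\le\Pr[B\ge k/d]. \tag{6}
$$

### B. Choi states for general unitaries

For the rest of the paper, $G=\mathrm U(d)$ and $u$ is the defining representation. Irreps are labelled by *weights*, that is, nonincreasing vectors $\mu\in\mathbb Z^d$. Write $d_\mu$ for the dimension and $|\mu|=\sum_i\mu_i$. Then
$$
\Lambda=\{\nu:\ |\nu|=n,\ \nu_d\ge0\},\qquad P(\lambda)=f^\lambda d_\lambda/d^m ,
$$
where $f^\lambda$ counts standard tableaux of shape $\lambda$. Only weights with $|\mu|=-k$ contribute to Eqs. (2) and (3).

We say that $\mu$ *dominates* $\mu'$, written $\mu\succeq\mu'$, if $|\mu|=|\mu'|$ and every partial sum of $\mu$ is at least that of $\mu'$.

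**Lemma 6.** *If $\mu\succeq\mu'$, then $h(u^{\otimes m}\otimes\mu)\le h(u^{\otimes m}\otimes\mu')$.*

*Proof.* We may assume $|\mu|=-k$. By Pieri's rule, $u\otimes\mu$ is the direct sum of those $\mu+e_i$ that are weights. With $\ell_i=\mu_i-i$, Weyl's dimension formula shows that their dimension fractions are
$$
p_i(\mu)=\frac1d\prod_{j\ne i}\Big(1+\frac1{\ell_i-\ell_j}\Big).
$$
This vanishes when $\mu+e_i$ is not a weight. Define $(\mathcal K\varphi)(\mu)=\sum_ip_i(\mu)\varphi(\mu+e_i)$. Then $h(u^{\otimes m}\otimes\mu)=(\mathcal K^m\varphi_0)(\mu)$, where $\varphi_0$ is the indicator of $\nu_d\ge0$.

The function $\varphi_0$ is nonincreasing in the dominance order. It suffices to show that $\mathcal K$ preserves this property. Comparable weights are joined by chains of single moves [18, I.(1.16)], so we may assume $\mu=\mu'+e_a-e_b$ with $a<b$.

For $i\notin[a,b]$, only the factors $j=a,b$ differ between $p_i(\mu)$ and $p_i(\mu')$. For $\mu'$ their product is
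$$
\Big(1+\frac1v\Big)\Big(1+\frac1{v'}\Big)=1+\frac{v+v'+1}{vv'},\qquad v=\ell'_i-\ell'_a<v'=\ell'_i-\ell'_b .
$$
Passing to $\mu$ replaces $(v,v')$ by $(v-1,v'+1)$. This keeps the numerator and lowers the denominator, which stays positive. The numerator is positive for $i<a$ and negative for $i>b$, and all other factors are nonnegative. Hence $p_i(\mu)\ge p_i(\mu')$ for $i<a$, and $p_i(\mu)\le p_i(\mu')$ for $i>b$. It follows that
$$
\sum_{i\le j}p_i(\mu)\ge\sum_{i\le j}p_i(\mu')\qquad\text{whenever }j<a\text{ or }j\ge b .
$$

Sample $i\sim p(\mu)$ and $i'\sim p(\mu')$ as quantiles of the same uniform random variable. For $j<a$ or $j\ge b$, the event $i'\le j$ then implies $i\le j$. For $a\le j<b$, the $j$th partial sum of $\mu$ already exceeds that of $\mu'$ by one. So $\mu+e_i\succeq\mu'+e_{i'}$ almost surely. For nonincreasing $\varphi$, this gives $\mathcal K\varphi(\mu)\le\mathcal K\varphi(\mu')$. ∎

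Bufetov and Gorin [19] proved a similar monotonicity for chains that remove boxes.

We next express $h$ through random words. For a word $w$ over $\{1,\dots,d\}$, let $N(w)$ be the largest number of disjoint subsequences equal to $(d,d-1,\dots,1)$. Let $Y(w)\in\{0,\dots,d\}$ be the largest $j$ such that $(j,j-1,\dots,1)$ is a subsequence.

From now on, $w$ is uniformly random of length $m$. Scan it from the right, looking for $1$, then $2$, and so on. Each letter is the wanted one with probability $1/d$, so $Y=Y(w)$ has the law of $\min\{B,d\}$. The Robinson–Schensted–Knuth (RSK) shape of $w$ has law $P(\lambda)$ [20].

**Lemma 7.** *Let $|\mu|=-k$, and let $q$ be an integer such that $\alpha=\mu+(q^d)$ is a partition. Let $x$ be the reading word of a uniformly random semistandard tableau of shape $\alpha$ with entries at most $d$, independent of $w$. Then*
$$
h(\lambda\otimes\mu)=\Pr[\,N(xw)\ge q\mid w\text{ has shape }\lambda\,].
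$$

*Proof.* Given its shape, the insertion tableau of $w$ is uniform. The insertion tableau of $xw$ is the product of those of $x$ and $w$. Each tableau of shape $\nu$ is the product of exactly $c^\nu_{\alpha\lambda}$ pairs of shapes $\alpha$ and $\lambda$, where $c^\nu_{\alpha\lambda}$ is the Littlewood–Richardson coefficient [20, Sec. 5.1]. So $xw$ has shape $\nu$ with probability $c^\nu_{\alpha\lambda}d_\nu/(d_\alpha d_\lambda)$. This is the dimension fraction of $\nu-(q^d)$ in $\lambda\otimes\mu$, and that irrep lies in $\Lambda$ exactly when $\nu_d\ge q$.

By Greene's theorem [21], the first $q$ columns of $\nu$ have as many boxes as the largest union of $q$ disjoint strictly decreasing subsequences. This number is $qd$ exactly when $N(xw)\ge q$, and also exactly when $\nu_d\ge q$. ∎

**Theorem 8.** *Write $k=qd-s$ with $0\le s<d$. For all $n$, $m$ and $d$,*
$$
F_{\rm prob}=\frac1{d^m\binom ds}\sum_{\nu\in\Lambda}d_\nu\,f^{(\nu+(q^d))/(1^s)}, \tag{7}
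$$
*where $f^{\lambda/\alpha}$ counts standard skew tableaux. It satisfies*
$$
\Pr\big[N(w)\ge\lceil k/d\rceil\big]\le F_{\rm prob}\le\Pr\big[N(w)\ge\lfloor k/d\rfloor\big]. \tag{8}
$$
*If $k\le d$ and $Z=\binom Yk/\binom dk$, then*
$$
F_{\rm prob}=\mathbb EZ,\qquad F_{\rm det}\ge(\mathbb E\sqrt Z)^2 . \tag{9}
$$

*Proof.* Every weight of sum $-k$ dominates $\mu^\circ=(1^s,0^{d-s})-(q^d)$. By Lemma 6, $\mu^\circ$ maximizes Eq. (2). Its dimension is $\binom ds$. By Pieri's rule, the multiplicity of $\nu$ in $u^{\otimes m}\otimes\mu^\circ$ is the number of ways to grow $(1^s)$ into $\nu+(q^d)$ one box at a time. This proves Eq. (7).

Now apply Lemma 7 to $\mu^\circ$. The word $x$ lists a uniformly random $s$-subset in decreasing order, and $F_{\rm prob}=\Pr[N(xw)\ge q]$. If $s=0$, then $x$ is empty and Eq. (8) holds with equality. Otherwise $x$ contains the letter $d$ at most once, so $N(w)\le N(xw)\le N(w)+1$. This proves Eq. (8).

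For $k\le d$ we have $q=1$, and $x$ omits $k$ letters. Let $j_*$ be the largest omitted letter. Then $x$ begins with $d,\dots,j_*+1$, while $j_*$ can only come from $w$. Hence $N(xw)\ge1$ if and only if $Y\ge j_*$. Given $w$, this has probability $Z$. Therefore
$$
h(\lambda\otimes\mu^\circ)=\mathbb E[Z\mid\lambda]. \tag{10}
$$
Equation (9) follows from Theorem 2 and Jensen's inequality. ∎

Two special cases are
$$
F_{\rm prob}=\frac{\mathbb E\min\{B,d\}}d\quad(k=1),\qquad F_{\rm prob}=\frac{m!\,(d-k)!}{n!\,d!\,d^k}\quad(m\le d).
$$

*Remark.* For $1$-to-$2$ cloning we get $2/d^2$. This exceeds the bound $(d+\sqrt{d^2-1})/d^3$ stated for Choi states in [9, Sec. III C]. The derivation there takes the averaged output to be maximally mixed on the reference systems. That holds for deterministic networks, but not for every oracle. The bounds of that section should therefore be read as bounds on $F_{\rm det}$.

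### C. Deterministic cloning of general unitaries

For one additional use, the two sides of Eq. (3) coincide.

**Theorem 9.** *For $m=n+1$ and all $n$ and $d$,*
$$
F_{\rm det}=\Bigg(\sum_\lambda\frac{f^\lambda d_\lambda}{d^{m}}\sqrt{1-\prod_{(i,j)\in\lambda}\Big(1-\frac1{(d+j-i)^2}\Big)}\Bigg)^2, \tag{11}
$$
*where $\lambda$ ranges over the partitions of $m$ with at most $d$ rows, and $(i,j)$ over the boxes of $\lambda$.*

*Proof.* Here $\mu^\circ=(0,\dots,0,-1)$. We show that it maximizes $h(\lambda\otimes\mu)$ for each $\lambda$ separately.

Let $|\mu|=-1$, and take $q$ and $x$ as in Lemma 7. The word $x$ has $qd-1$ letters, so some letter occurs fewer than $q$ times. Choose $j_*$ uniformly among such letters. Schur polynomials are symmetric, so the law of the letter counts of $x$ is permutation invariant. Hence $j_*$ is uniform on $\{1,\dots,d\}$, and it is independent of $w$.

If $N(xw)\ge q$, one of the $q$ subsequences must take its letter $j_*$ from $w$. This forces $Y\ge j_*$. With Eq. (10), we obtain
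$$
h(\lambda\otimes\mu)\le\mathbb E[Y\mid\lambda]/d=h(\lambda\otimes\mu^\circ).
$$
Equation (3) now gives $\sqrt{F_{\rm det}}=\sum_\lambda P(\lambda)\sqrt{h(\lambda\otimes\mu^\circ)}$.

It remains to evaluate $h(\lambda\otimes\mu^\circ)$. The representation $\lambda\otimes\mu^\circ$ is the direct sum of those $\lambda-e_i$ that are weights. If $\lambda_d>0$, all of them lie in $\Lambda$, and the box $(d,1)$ makes the product in Eq. (11) vanish. If $\lambda_d=0$, only $\lambda-e_d$ lies outside $\Lambda$, and Weyl's formula gives
$$
1-h(\lambda\otimes\mu^\circ)=\frac1d\prod_{i<d}\Big(1+\frac1{\lambda_i+d-i}\Big).
$$
In Eq. (11), the factors from row $i<d$ telescope to $\frac{d-i}{d-i+1}\big(1+\frac1{\lambda_i+d-i}\big)$. Multiplying over the rows gives the same expression. ∎

For $n=1$, Eq. (11) reduces to $(d+\sqrt{d^2-1})/d^3$, in agreement with [10].

### D. Application to query complexity

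Equation (8) ties cloning to random matrices. Let $X_q$ be a $q\times d$ matrix of independent complex Gaussians with mean zero and $\mathbb E|X_{ij}|^2=1$. Appendix A shows that, for $q\ge1$,
$$
\Pr[N(w)<q]\le2\Pr\big[\|X_q\|^2>m/d\big],\qquad\Pr[N(w)\ge q]\le2\Pr\big[\|X_q\|^2\le m/d\big]. \tag{12}
$$
Appendix B shows that
$$
\sqrt d+\sqrt q-3\le\mathbb E\|X_q\|\le\sqrt d+\sqrt q . \tag{13}
$$

**Theorem 10.** *Let $z=(\sqrt m-\sqrt k-d)/\sqrt d$. If $z\ge1$, then*
$$
F_{\rm det}\ge1-4e^{-(z-1)^2}.
$$
*If $k\ge d$ and $z\le-4$, then*
$$
F_{\rm prob}\le2e^{-(|z|-4)^2}.
$$

*Proof.* The norm $\|X_q\|$ is a $2^{-1/2}$-Lipschitz function of independent standard real Gaussians. By Gaussian concentration, it deviates from its mean by $y\ge0$ or more in a given direction with probability at most $e^{-y^2}$. Note also that $\sqrt{m/d}=\sqrt d+\sqrt{k/d}+z$.

For $q=\lceil k/d\rceil$, Eq. (13) gives $\mathbb E\|X_q\|\le\sqrt{m/d}-(z-1)$. Equations (8) and (12) then yield $1-F_{\rm prob}\le2e^{-(z-1)^2}$. The first claim follows from $F_{\rm det}\ge F_{\rm prob}^2$.

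For $q=\lfloor k/d\rfloor\ge1$ and $z\le-4$, Eq. (13) gives $\mathbb E\|X_q\|\ge\sqrt{m/d}+|z|-4$. The second claim follows from Eqs. (8) and (12). ∎

Let $F$ denote either $F_{\rm det}$ or $F_{\rm prob}$. Let $n_\epsilon(d,k)$ be the least $n$ for which $n$-to-$(n+k)$ cloning has $F\ge1-\epsilon$.

**Corollary 11.** *For either choice of $F$, the following hold.*

*(a) If $k$ is fixed, $d\to\infty$ and $n/d^2\to c$, then $F\to\min\{1,c\}^k$.*

*(b) For fixed $\epsilon\in(0,1)$ and $d\to\infty$, uniformly in $k\ge1$,*
$$
n_\epsilon(d,k)=(1+o(1))\big((1-\epsilon)^{1/k}d^2+2d\sqrt k\big).
$$

*(c) For all $d\ge2$, $k\ge1$ and $0<\epsilon<e^{-54}$, with absolute implied constants,*
$$
n_\epsilon(d,k)=\Theta\big(\Delta+\sqrt{k\Delta}\big),\qquad\Delta=d^2+d\ln(1/\epsilon).
$$

*Proof.* (a) By Chebyshev's inequality, $Y/d\to\min\{1,c\}$ in probability. So $Z\to\min\{1,c\}^k$ in probability, and Eq. (9) gives the claim.

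For (b) and (c), put $D=d+\sqrt d\,\big(1+\sqrt{\ln(4/\epsilon)}\big)$. Theorem 10 gives
$$
n_\epsilon\le\big\lceil D^2+2D\sqrt k\big\rceil. \tag{14}
$$

(b) Passing to subsequences, we may assume that $k$ is constant or that $k\to\infty$. The constant case follows from (a). If $k\to\infty$, Eq. (14) is the required upper bound. For the lower bound, we may further assume one of two cases.

- If $k\ge d$, Theorem 10 forces $z\ge-C_\epsilon$ for a constant $C_\epsilon$. Hence $\sqrt m\ge\sqrt k+(1-o(1))d$, and squaring gives the claim.
- If $k<d$, then $d\sqrt k=o(d^2)$. Suppose $n\le(1-\delta)d^2$ for a fixed $\delta>0$. Then $Y/d\le1-\delta/2$ with probability tending to one, so $F\le\mathbb E(Y/d)^k\to0$.

(c) Equation (14) gives the upper bound. For the lower bound, suppose $F\ge1-\epsilon$. We use the reverse Chernoff bound [22]: if $p\le1/2$, $0<\delta\le1/2$ and $\delta^2pm\ge3$, then
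$$
\Pr[\mathrm{Binomial}(m,p)\le(1-\delta)pm]\ge e^{-9\delta^2pm}.
$$
Set $y=\max\{3,n^2/(md)\}$ and $\delta=\sqrt{2yd/m}$, so that $\delta>n/m$. If $\delta\le1/2$, the bound gives $\Pr[B<k/d]\ge e^{-18y}$. Otherwise $m/d<8y$, and $\Pr[B=0]\ge4^{-m/d}\ge e^{-18y}$.

In both cases Eq. (6) gives $\epsilon\ge e^{-18y}$. Since $\epsilon<e^{-54}$, this means $n^2\ge md\ln(1/\epsilon)/18$. Using $m\ge n$ and $m\ge k$, we get
$$
n=\Omega\big(d\ln(1/\epsilon)+\sqrt{kd\ln(1/\epsilon)}\big).
$$

It remains to show $n=\Omega(d^2+d\sqrt k)$. For $d<100$ this follows from the last display, so let $d\ge100$.

- If $k\ge d$, then $F>2/e$ forces $z>-5$ by Theorem 10. Hence $\sqrt m\ge\sqrt k+d/2$, and $n\ge d^2/4+d\sqrt k$.
- If $k<d$, then $3/4\le F\le\mathbb EY/d\le m/d^2$. Hence $n\ge3d^2/4-d$, which suffices because $d\sqrt k\le d^2$. ∎

## IV. Discussion and conclusion

We have turned the no-signalling bound for group orbits into an equality and evaluated it for unitaries. Read as a replication rate, Corollary 11 says that for large $d$ and $k$ the number of extra uses obtainable from $n>d^2$ queries is governed by
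$$
k\approx\frac{(n-d^2)^2}{4d^2}.
$$
Below this threshold a deterministic parallel network succeeds. Above it, adaptivity and postselection do not help. This supplies the onset, the dimension dependence and the leading constant of the quadratic law in [14].

The results also answer the question of [16] for unitary channels under entanglement fidelity. Learning a unitary to constant diamond error takes $\Theta(d^2)$ queries [23], and so does gaining one extra use at small constant infidelity. The two tasks differ in their dependence on the error. At fixed $d$, estimation has infidelity at least of order $n^{-2}$, and coherent processing is known to do better (see [12]). We find that one extra use costs $\Theta(d^2+d\ln(1/\epsilon))$ queries.

Several questions remain. For $k\ge2$ we determine $F_{\rm det}$ asymptotically, but have no exact formula. We have not optimized the success probability of probabilistic cloners. Our guarantees concern global fidelity, and superlinear replication with small diamond error is impossible [15]. Finally, our upper bounds use complete positivity. It is part of the framework of [9], but the main proofs there do not invoke it, and we do not know whether positivity alone gives the same values.

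## References

[1] W. K. Wootters and W. H. Zurek, Nature **299**, 802 (1982); D. Dieks, Phys. Lett. A **92**, 271 (1982).

[2] R. F. Werner, Phys. Rev. A **58**, 1827 (1998).

[3] G. Chiribella and Y. Yang, *Optimal asymptotic cloning machines*, arXiv:1404.0990.

[4] Y. Herasymenko, J. Lin, P. Verduyn Lunel and D. Grinko, *Approximate cloning of structured pure states*, arXiv:2610.06723.

[5] J. Fiurášek, Phys. Rev. A **70**, 032308 (2004).

[6] G. Chiribella, Y. Yang and A. C.-C. Yao, Nat. Commun. **4**, 2915 (2013).

[7] N. Gisin, Phys. Lett. A **242**, 1 (1998).

[8] P. Sekatski, M. Skotiniotis and W. Dür, Phys. Rev. A **92**, 022355 (2015).

[9] Y. Hu and M. Tomamichel, *Fundamental limits on quantum cloning from the no-signalling principle*, arXiv:2305.02002.

[10] G. Chiribella, G. M. D'Ariano and P. Perinotti, Phys. Rev. Lett. **101**, 180504 (2008).

[11] A. Bisio, G. M. D'Ariano, P. Perinotti and M. Sedlák, *Optimal processing of reversible quantum channels*, arXiv:1308.3254.

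[12] R. Adhikari, M. T. Quintino and M. Studziński, *Optimal quantum circuits for multi-copy unitary complex conjugation*, arXiv:2612.18264.

[13] W. Dür, P. Sekatski and M. Skotiniotis, Phys. Rev. Lett. **114**, 120503 (2015).

[14] G. Chiribella, Y. Yang and C. Huang, Phys. Rev. Lett. **114**, 120504 (2015).

[15] P. Sekatski, Y. Guryanova, N. B. T. Kothakonda and M. Skotiniotis, *Cloning quantum channels*, arXiv:2509.08059.

[16] M. Fanizza, D. Grinko, T. Scharnhorst and J. Spilecki, *Optimal cloning of mixed states*, arXiv:2608.27298.

[17] C. Simon, V. Bužek and N. Gisin, Phys. Rev. Lett. **87**, 170405 (2001).

[18] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed. (Oxford, 1995).

[19] A. Bufetov and V. Gorin, *Stochastic monotonicity in Young graph and Thoma theorem*, arXiv:1411.3307.

[20] W. Fulton, *Young Tableaux* (Cambridge, 1997).

[21] C. Greene, Adv. Math. **14**, 254 (1974).

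[22] P. Klein and N. E. Young, SIAM J. Comput. **44**, 1154 (2015).

[23] J. Haah, R. Kothari, R. O'Donnell and E. Tang, *Query-optimal estimation of unitary channels in diamond distance*, FOCS 2023.

[24] N. O'Connell, Trans. Amer. Math. Soc. **355**, 3669 (2003).

[25] K. Johansson, Commun. Math. Phys. **209**, 437 (2000).

[26] I. Dumitriu and A. Edelman, J. Math. Phys. **43**, 5830 (2002).

[27] K. R. Davidson and S. J. Szarek, in *Handbook of the Geometry of Banach Spaces*, Vol. I (2001), p. 317.

[28] G. Aubrun and S. J. Szarek, *Alice and Bob Meet Banach* (AMS, 2017).

## Appendix A: Random words and Gaussian matrices

We prove Eq. (12), using the known link between the last row of the RSK shape and queues in series [24].

Let the $d$ letters arrive as independent Poisson processes of rate one. Set $t(0,j)=t(i,0)=0$. Let $t(i,j)$ be the first arrival of the letter $d+1-j$ after $\max\{t(i-1,j),t(i,j-1)\}$. For $i\le q$, these arrivals form $q$ disjoint copies of $(d,\dots,1)$.

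No other $q$ disjoint copies finish earlier. To see this, let $t'(i,j)$ be the $i$th earliest time at which such copies use the letter $d+1-j$. Then $t'(i,j)>\max\{t'(i-1,j),t'(i,j-1)\}$, and induction gives $t'\ge t$. So $t(q,d)$ is the first time at which $N\ge q$.

Apply the strong Markov property to each letter in turn, conditioning on the processes of the larger letters. It shows that the differences
$$
t(i,j)-\max\{t(i-1,j),t(i,j-1)\}
$$
are independent exponential variables of mean one. Thus $t(q,d)$ is the last-passage time of a $q\times d$ array of such variables. By [25, Proposition 1.4], it has the law of the largest eigenvalue of $X_qX_q^\dagger$.

By time $m/d$, the number of letters that have arrived is Poisson with mean $m$, and the letters are independent and uniform. This number is at least $m$ with probability at least $1/2$, and at most $m$ with probability at least $1/2$. Since appending letters cannot decrease $N$,
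$$
\Pr[t(q,d)>m/d]\ge\tfrac12\Pr[N(w)<q],\qquad\Pr[t(q,d)\le m/d]\ge\tfrac12\Pr[N(w)\ge q].
$$
This is Eq. (12).

## Appendix B: Norm of a Gaussian matrix

We prove Eq. (13); see [28] for estimates of this kind. Let $a=\max\{q,d\}$ and $b=\min\{q,d\}$, and let $\Gamma_r$ denote a Gamma variable of shape $r$ and scale one.

By [26], $\|X_q\|$ has the law of the norm of a $b\times b$ bidiagonal matrix with independent entries. Its diagonal entries are $\sqrt{\Gamma_{a-i+1}}$ and its subdiagonal entries are $\sqrt{\Gamma_{b-i}}$, for $i=1,2,\dots$.

*Upper bound.* A real $2b\times2a$ Gaussian matrix with entries of variance $1/2$ has a bidiagonal model with entries $\sqrt{\Gamma_{(2a-i+1)/2}}$ and $\sqrt{\Gamma_{(2b-i)/2}}$ [26]. Its upper left $b\times b$ block stochastically dominates the complex model entry by entry. The norm is monotone on matrices with nonnegative entries. The expected norm of the real matrix is at most $\sqrt a+\sqrt b$ [27, Theorem II.13], so the same holds for $X_q$.

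*Lower bound.* For integer $j$, the Gaussian Poincaré inequality gives $\operatorname{Var}\sqrt{\Gamma_j}\le1/2$, and hence $\mathbb E\sqrt{\Gamma_j}\ge\sqrt{j-1/2}$. Test the bidiagonal matrix on the uniform unit vector supported on the first $r=\lceil\sqrt b\rceil$ coordinates. Using $\sqrt{A-y}\ge\sqrt A-y/\sqrt A$ for $0\le y\le A$, we obtain
$$
\begin{aligned}
\mathbb E\|X_q\|&\ge\frac1r\Big(\sum_{i=1}^r\sqrt{a-i+\tfrac12}+\sum_{i=1}^{r-1}\sqrt{b-i-\tfrac12}\Big)\\
&\ge\sqrt a+\sqrt b-\frac{\sqrt b}r-\frac r{\sqrt b}\ \ge\ \sqrt a+\sqrt b-3 .
\end{aligned}
$$
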